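\documentclass[10pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{convention}[theorem]{Convention}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bn}{\bar\nabla}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title[Convex free-boundary flow: a short proof]{A short proof of convergence for convex mean curvature flow with free boundary on convex barriers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hirsch and Li showed that a sufficiently convex surface in $\R^3$ with free boundary on a convex barrier shrinks to a round half-point under mean curvature flow. We give a short proof of their theorem. Adding a multiple of the angle function to the second fundamental form lets one application of the maximum principle preserve both convexity and pinching. Roundness then follows by blowing up, without Stampacchia iteration or a gradient estimate for the mean curvature. The same proof works in every dimension $n\geq 2$.
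\end{abstract}

\maketitle

\section{Introduction}
\label{S:intro}

Many convergence theorems for geometric flows begin with a curvature condition which the maximum principle shows to be preserved. On a manifold with boundary this first step is already delicate. The condition may first fail at a boundary point, where the evolution equation is of no help and one needs the sign of a normal derivative.

For mean curvature flow, a natural boundary condition asks the hypersurface to meet a fixed barrier at a right angle. Existence and uniqueness for this free boundary problem are due to Stahl \cite{Stahl96a}. The mean-convex theory was developed by Edelen \cite{Edelen16} and by Edelen-Haslhofer-Ivaki-Zhu \cite{EHIZ}.

The model convergence result is Huisken's theorem \cite{Huisken84} that closed convex hypersurfaces shrink to round points. Stahl \cite{Stahl96b} obtained the free boundary version when the barrier is a hyperplane or a sphere, and Nguyen-Vogiatzi \cite{NV} recently treated spherical barriers in higher codimension. For barriers which are not umbilic, Hirsch and Li \cite{HL} proved convergence for sufficiently convex surfaces in $\R^3$. Their theorem is the case $n=2$ of the following statement, whose terms are defined in Section \ref{S:prelim}.

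\begin{theorem}
\label{T:main}
Let $n\geq 2$ and let $S\subset\R^{n+1}$ be a smooth, complete, properly embedded, oriented hypersurface without boundary. Assume that, for constants $K,L_1,L_2\geq 0$, its exterior and interior ball curvatures satisfy
\begin{equation}
\label{A:Z}
0\leq \underline{Z}_S\leq \overline{Z}_S\leq K
\end{equation}
and its second fundamental form satisfies
\begin{equation}
\label{A:S}
|\nabla_S A_S|\leq L_1H_S,\qquad |\nabla_S^2\mathring{A}_S|\leq L_2 .
\end{equation}
Then there is $D=D(n,K,L_1,L_2)>0$ with the following property. If $\Sigma_0$ is a compact connected immersed free boundary hypersurface with
\begin{equation}
\label{A:convex}
h_{ij}>Dg_{ij},
\end{equation}
then the free-boundary mean curvature flow from $\Sigma_0$ has a unique maximal solution $\Sigma_t$, $0\leq t<T$. The time $T$ is finite and $h_{ij}>\frac12 Dg_{ij}$ throughout. As $t\to T$, the hypersurfaces $\Sigma_t$ converge uniformly to a point $p\in S$, and
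\[
\frac{\Sigma_t-p}{\sqrt{2n(T-t)}}\longrightarrow \{x\in\R^{n+1}:\ |x|=1,\ \langle x,\nu_S(p)\rangle\leq 0\}
\]
smoothly up to the boundary. In particular, the parabolic rescalings about $(p,T)$ converge to a shrinking hemisphere with free boundary on $T_pS$.
\end{theorem}

\begin{remark}
We are not aware of an earlier proof for $n\geq3$, a case which is raised in \cite{HL}. Also, the first inequality in \eqref{A:S} is used only to bound $|\nabla_SA_S|$, so it may be replaced by $|\nabla_SA_S|\leq L_1$.
\end{remark}

\begin{remark}
Unlike the perturbation in \cite{HL}, ours does not vanish for umbilic barriers. We therefore do not recover Stahl's result that $D=0$ suffices when $S$ is a sphere.
\end{remark}

Let us compare the two proofs. Hirsch and Li perturb the second fundamental form by a five-tensor, built so that certain normal derivatives vanish exactly. They prove preservation of convexity and then of pinching, with boundary computations special to dimension two. They go on to estimate the traceless second fundamental form by Stampacchia iteration, and $\nabla H$ by a further maximum principle. None of these results is used here, nor are the convergence theorems of Huisken and Stahl. Apart from the basic evolution equations and linear parabolic theory, we quote only Stahl's existence theorem and Sacksteder's convexity theorem.

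Our argument has two steps. In the first, we start from Edelen's perturbation \cite{Edelen16}, which makes the conormal $N$ an eigenvector of the second fundamental form. (A similar correction appears in the work of Lions-Trudinger-Urbas \cite{LTU} on the Neumann problem for Monge-Amp\`ere equations.) At a boundary point, every unfavourable term in the normal derivative of the least eigenvalue is then bounded by a multiple of the single component $A(N,N)$. The key observation is that the angle function $\langle\nu,\nu_S\rangle$ is bounded, vanishes on the boundary, and has normal derivative exactly $A(N,N)$. Adding a large multiple of it absorbs all the unfavourable terms, so no cancellation has to be arranged. The angle function is familiar from gradient estimates for capillary surfaces, see for example \cite{Korevaar}.

In the second step we blow up, so that the barrier becomes a hyperplane and can be removed by reflection. The limits are pinched, and hence compact by a theorem of Hamilton \cite{Hamilton94}. Using that theorem to reach a round point is Hamilton's idea, see the account in \cite{Ni}. Other proofs of it are given in \cite{BLL,CL}; we include one which consists of a single integration by parts. The strong maximum principle for $|A|^2/H^2$, a quantity used in \cite{Huisken84,Huisken90}, then shows that the limits are round.

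The paper is arranged as follows. Section \ref{S:prelim} collects standard facts about the barrier and the flow. The perturbation is introduced in Section \ref{S:perturbed} and used in Section \ref{S:pinching} to preserve convexity and pinching. In Section \ref{S:comparison} we compare the mean curvature at different points, and in Section \ref{S:round} we finish the proof of Theorem \ref{T:main}.

\section{Preliminary results}
\label{S:prelim}

This section fixes the notation and records the basic properties of the flow. We write $\bn$ for the Euclidean derivative.

\subsection{The barrier surface}

Let $\nu_S$ be the unit normal of $S$ and let $A_S(u,v)=\langle\bn_u\nu_S,v\rangle$, with components $h^S_{ij}$, trace $H_S$ and trace-free part $\mathring A_S$. The ball curvatures $\underline Z_S(p)$ and $\overline Z_S(p)$ are the infimum and the supremum of $2\langle p-q,\nu_S(p)\rangle/|p-q|^2$ over $q\in S\setminus\{p\}$. Thus \eqref{A:Z} implies that $0\leq A_S\leq Kg_S$, and that the open balls of radius $1/K$ tangent to $S$ on either side do not meet $S$.

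By \eqref{A:S} we have $|\nabla_SA_S|\leq nKL_1$. The Codazzi equation gives $\dv\mathring A_S=\frac{n-1}{n}\nabla_SH_S$, so $|\nabla_S^2A_S|$ is bounded in terms of $n$ and $L_2$. After a dilation depending only on $n,K,L_1,L_2$, we may therefore assume that
\begin{equation}
\label{E:normalize}
0\leq \underline Z_S\leq\overline Z_S\leq 1,\qquad |\nabla_SA_S|\leq 1,\qquad |\nabla_S^2A_S|\leq 1 .
\end{equation}

\begin{notation}
The normalization \eqref{E:normalize} is in force from now on. The letter $C$ denotes positive constants which depend only on $n$.
\end{notation}

The signed distance $d$ to $S$, increasing in the direction $\nu_S$, is smooth where $|d|<1$. Its gradient is $\nu_S$ and its Hessian is $A_S(I+dA_S)^{-1}$, extended by zero in the normal direction; both are evaluated at the nearest point of $S$. By \eqref{E:normalize}, the derivatives of $d$ up to order four are bounded by $C$ where $|d|\leq\frac12$. Multiplying $d$ by a cutoff function of $d$, we obtain $\rho\in C^\infty(\R^{n+1})$ with $\|\rho\|_{C^4}\leq C$ such that, on $S$,
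\begin{equation}
\label{E:rho}
\bn\rho=\nu_S,\qquad \bn^2\rho|_{TS}=A_S,\qquad \bn^2\rho(\nu_S,\cdot)=0 .
\end{equation}

\subsection{Free-boundary mean curvature flow}

Let $\Sigma$ be a compact connected $n$-manifold with non-empty boundary. For an immersion $F:\Sigma\to\R^{n+1}$ with unit normal $\nu$, we denote the induced metric by $g$ and the outward unit conormal of $\partial\Sigma$ by $N$. We set $A(u,v)=\langle\bn_u\nu,v\rangle$, with components $h_{ij}$, and $H=\Tr A$. Bilinear forms are identified with endomorphisms by means of $g$.

\begin{definition}
As in \cite{HL}, $F$ is a \emph{free boundary hypersurface} if $F(\partial\Sigma)\subset S$ and $N=\nu_S$ along $\partial\Sigma$. A family $\Sigma_t=F(\Sigma,t)$ of these is a \emph{free-boundary mean curvature flow} if $\partial_tF=-H\nu$.
\end{definition}

Stahl \cite{Stahl96a} proved that each smooth compact initial hypersurface has a unique solution on a maximal interval $[0,T)$. It is smooth for $t>0$ and $C^{2+\alpha,1+\alpha/2}$ up to $t=0$, and $|A|$ is unbounded if $T<\infty$.

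We view tangent vector fields as $\R^{n+1}$-valued maps and let $\nabla_tv$ be the tangential part of $\partial_tv$. This connection preserves $g$. The evolution equations of \cite[Section 3]{Huisken84} then read $\partial_t\nu=\nabla H$ and
\begin{equation}
\label{E:evolution}
\begin{aligned}
(\partial_t-\Delta)F&=0, & (\partial_t-\Delta)\nu&=|A|^2\nu,\\
(\nabla_t-\Delta)A&=|A|^2A, &\qquad (\partial_t-\Delta)H&=|A|^2H .
\end{aligned}
\end{equation}

\begin{convention}
At a boundary point, $e_1,\dots,e_n$ is an orthonormal frame of $\Sigma$ with $e_1=N$. The indices $a,b,c$ run from $2$ to $n$ and are summed when repeated. Note that $e_2,\dots,e_n,\nu$ is an orthonormal frame of $S$.
\end{convention}

The following identities go back to \cite{Stahl96b}, see also \cite[Lemma 6.1]{Edelen16}.

\begin{lemma}
\label{L:boundary}
For $t>0$ we have, along $\partial\Sigma$,
\begin{align}
h_{1a}&=-h^S_{\nu a},\qquad N(H)=h^S_{\nu\nu}H, \label{E:first}\\
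\nabla_1h_{ab}&=h_{11}h^S_{ab}+h^S_{\nu\nu}h_{ab}-h^S_{ac}h_{cb}-h^S_{bc}h_{ca}-\nabla^S_\nu h^S_{ab}, \label{E:hab}\\
\nabla_1h_{11}&=(h^S_{\nu\nu}-h^S_{aa})h_{11}+2h^S_{ab}h_{ab}+\nabla^S_\nu h^S_{aa}. \label{E:h11}
\end{align}
\end{lemma}

\begin{proof}
Differentiating $\langle\nu,\nu_S\circ F\rangle=0$ along $e_a$ and in time gives \eqref{E:first}. Choose the $e_a$ to be parallel in $\partial\Sigma$ at the given point. There
\[
\nabla_aN=h^S_{ac}e_c,\quad \nabla_ae_b=-h^S_{ab}N,\quad \nabla^S_a\nu=h_{ac}e_c,\quad \nabla^S_ae_b=-h_{ab}\nu .
\]
The derivative of $h_{1b}=-h^S_{\nu b}$ along $e_a$ is therefore
\[
\nabla_ah_{1b}+h^S_{ac}h_{cb}-h^S_{ab}h_{11}=-\nabla^S_ah^S_{\nu b}-h_{ac}h^S_{cb}+h_{ab}h^S_{\nu\nu}.
\]
By the Codazzi equations of $\Sigma$ and $S$, this is \eqref{E:hab}. Subtracting its trace from $N(H)=h^S_{\nu\nu}(h_{11}+h_{aa})$ gives \eqref{E:h11}.
\end{proof}

\begin{lemma}
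\label{L:Hmin}
If $H>0$ on $\Sigma_0$, then $H_{\min}(t)=\min_{\Sigma_t}H$ is non-decreasing, $T$ is finite, and the flow stays in a bounded subset of $\R^{n+1}$.
\end{lemma}

\begin{proof}
While $H>0$ we have $N(H)\geq0$. So $\nabla H=0$ and $\Delta H\geq 0$ at every spatial minimum of $H$, even at one on the boundary. By \eqref{E:evolution}, $H_{\min}'\geq H_{\min}^3/n$ for almost every $t$, which gives the first two claims.

For a unit vector $e$, the function $\phi=\langle F,e\rangle-2\rho(F)$ has $N(\phi)\leq-1$ and $(\partial_t-\Delta)\phi=2\Tr_\Sigma\bn^2\rho\leq C$. Hence $\phi\leq\max_{\Sigma_0}\phi+CT$, which gives the last claim.
\end{proof}

We also need the usual compactness of rescaled flows. Call a sequence $(x_j,t_j)$ \emph{admissible} if $r_j=1/H(x_j,t_j)$ is positive and tends to zero, and $r_j|A|$ is bounded on $\Sigma\times[0,t_j]$ independently of $j$. For such a sequence put
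\[
F_j(x,s)=r_j^{-1}\big(F(x,t_j+r_j^2s)-F(x_j,t_j)\big),\qquad -t_j/r_j^2\leq s\leq0 .
\]

\begin{lemma}
\label{L:limit}
Suppose that $H>0$ on $\Sigma_0$ and that $(x_j,t_j)$ is admissible. Then a subsequence of the $F_j$, pointed at $x_j$, converges smoothly to a mean curvature flow $\Sigma^\infty_s$, $s\leq0$, of complete connected immersed hypersurfaces. If $\Sigma^\infty$ has a boundary, it is a free boundary on a hyperplane, and doubling across this hyperplane gives a smooth flow.
\end{lemma}

Here convergence means that $F_j(\varphi_j(\cdot),s)$ converges in $C^\infty_{\mathrm{loc}}(\Sigma^\infty\times(-\infty,0])$. The $\varphi_j$ are diffeomorphisms from open sets exhausting $\Sigma^\infty$ onto open subsets of $\Sigma$, and $\varphi_j^{-1}(x_j)$ converges to a base point $x_\infty$.

\begin{proof}
The original flow stays in a bounded set, on which all derivatives of $A_S$ are bounded, and $S$ has a tubular neighborhood of width one. So, along a subsequence, the rescaled barriers either leave every compact set or converge smoothly to a hyperplane.

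The curvature and the speed of $F_j$ are uniformly bounded. Hence its normal is uniformly Lipschitz in space and, by interpolation, uniformly $\frac12$-H\"older in time. Near each point, $F_j$ is thus the graph of a function $u$ with small gradient over a backward parabolic cylinder of fixed size. Near a boundary point we use a half-cylinder in Fermi coordinates of the rescaled barrier, in which orthogonality is the Neumann condition $\partial u/\partial d=0$. In both cases $u$ solves a uniformly parabolic equation
\[
\partial_su=a^{ik}(y,u,\partial u)\,\partial_i\partial_ku+b(y,u,\partial u),
\]
where $a^{ik}$ and $b$ are smooth, with bounds independent of $j$. Since $\partial u$ is uniformly H\"older, repeated use of the interior and Neumann Schauder estimates \cite[Chapter IV]{LSU} bounds every derivative of $u$ on a smaller cylinder. The Arzel\`a-Ascoli theorem and a diagonal argument in these charts give the limit. At a boundary point of the limit, the even extension of $u$ is a $C^{2,1}$ solution of graphical mean curvature flow, and so it is smooth.
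\end{proof}

\section{Perturbed second fundamental form}
\label{S:perturbed}

We now modify $A$ by a bounded tensor, so that the least eigenvalue increases towards the boundary.

\subsection{The perturbation tensor}

\begin{definition}
For a constant $\Lambda\geq1$ to be fixed below, let $P$ be the symmetric two-tensor on $\Sigma_t$ given by
\begin{equation}
\label{E:P}
P(v,v)=2\,\bn^2\rho(\nu,v)\,\langle\bn\rho,v\rangle+\Lambda\,\langle\bn\rho,\nu\rangle\,|v|^2 .
\end{equation}
\end{definition}

The first term is Edelen's perturbation \cite{Edelen16}, and the second is the angle term. Until $\Lambda$ is fixed, the constants $C$ do not depend on it.

\begin{lemma}
\label{L:P}
For $t>0$ and every unit tangent vector $v$, the following hold.
\begin{itemize}
\item[(i)] $|P(v,v)|\leq C\Lambda$ and $|((\nabla_t-\Delta)P)(v,v)|\leq C\Lambda(1+|A|^2)$.
\item[(ii)] On $\partial\Sigma$ we have $P_{11}=0$, $P_{ab}=0$ and $P_{1a}=-h_{1a}$.
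\item[(iii)] On $\partial\Sigma$ we have $(\nabla_NP)(v,v)\geq\Lambda h_{11}-C(1+|h_{11}|)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) By continuity it suffices to work at an interior point. Extend $v$ by parallel transport along radial geodesics, and then in time by $\nabla_tv=0$. At the given point, the $\R^{n+1}$-valued map $v$ satisfies
\[
\bn_{e_i}v=-A(e_i,v)\nu,\qquad \Delta v=-\langle\nabla H,v\rangle\nu-A^2v,\qquad \partial_tv=-\langle\nabla H,v\rangle\nu ,
\]
where the second identity uses the Codazzi equation. With \eqref{E:evolution}, this shows that $Y=(F,\nu,v)$ satisfies $|\nabla Y|\leq C(1+|A|)$ and $|(\partial_t-\Delta)Y|\leq C|A|^2$. By \eqref{E:P}, $P(v,v)=\psi(Y)$ for a fixed function $\psi$. Its derivatives up to order two are bounded by $C\Lambda$ on the range of $Y$, since $\|\rho\|_{C^4}\leq C$. Now apply the chain rule
\[
(\partial_t-\Delta)\psi(Y)=\bn\psi\cdot(\partial_t-\Delta)Y-\textstyle\sum_i\bn^2\psi(\nabla_iY,\nabla_iY).
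\]

(ii) On $\partial\Sigma$ we have $\bn\rho=N$, so the angle term vanishes. By \eqref{E:rho} we get $P_{11}=0$, $P_{ab}=0$ and $P_{1a}=h^S_{\nu a}$. Now use \eqref{E:first}.

(iii) Extend $v$ by parallel transport along the geodesic normal to $\partial\Sigma$. The derivatives of $F$, $\nu$, $v$ in the direction $N$ are $N$, $AN$, $-A(N,v)\nu$, and $|AN|\leq|h_{11}|+1$ by \eqref{E:first}. So the derivative of the first term of \eqref{E:P} has absolute value at most $C(1+|h_{11}|)$. For the second term, \eqref{E:rho} gives
\[
N\langle\bn\rho,\nu\rangle=\bn^2\rho(N,\nu)+\langle N,AN\rangle=h_{11}. \qedhere
\]
\end{proof}

\subsection{The least eigenvalue at the boundary}

The \emph{perturbed second fundamental form} is $\tilde A=A+P$.

\begin{lemma}
\label{L:key}
There is a choice of $\Lambda=\Lambda(n)$ for which the following holds. If the least eigenvalue $\lambda$ of $\tilde A$ at a boundary point, at a time $t>0$, satisfies $\lambda\geq1$, then it has a unit eigenvector $v$ with
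\[
(\nabla_N\tilde A)(v,v)>\lambda .
\]
\end{lemma}

\begin{proof}
By Lemma \ref{L:P}(ii), $\tilde A$ is block diagonal with blocks $h_{11}$ and $(h_{ab})$. Hence $h_{11}\geq\lambda\geq1$ and $(h_{ab})$ is positive definite. Choose the $e_a$ to diagonalize $(h_{ab})$, with $h_{22}$ the least entry. Then $\lambda=h_{11}$ or $\lambda=h_{22}$.

If $\lambda=h_{11}$, take $v=e_1$. Both $(h^S_{ab})$ and $(h_{ab})$ are positive semidefinite, so $h^S_{ab}h_{ab}\geq0$. Then \eqref{E:h11} gives $\nabla_1h_{11}\geq-Ch_{11}$.

If $\lambda=h_{22}$, take $v=e_2$. Then \eqref{E:hab} gives
\[
\nabla_1h_{22}=h_{11}h^S_{22}+(h^S_{\nu\nu}-2h^S_{22})\lambda-\nabla^S_\nu h^S_{22}\geq-Ch_{11}.
\]

In both cases Lemma \ref{L:P}(iii) yields $(\nabla_N\tilde A)(v,v)\geq(\Lambda-C)h_{11}$. With this constant $C$, take $\Lambda=C+2$.
\end{proof}

\section{Preservation of convexity and pinching}
\label{S:pinching}

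In this section both estimates are obtained from one tensor inequality. Fix $\Lambda$ as in Lemma \ref{L:key}. Let $C_1=C_1(n)\geq1$ be an upper bound for the constants $C\Lambda$ in Lemma \ref{L:P}(i), and set $D=4C_1$.

\begin{theorem}
\label{T:pinching}
If $A>Dg$ on $\Sigma_0$, then there is $\epsilon>0$, depending on $\Sigma_0$, such that
\begin{equation}
\label{E:pinching}
A\geq\big(\epsilon H+\tfrac12D\big)g\qquad\text{on }\Sigma\times[0,T).
\end{equation}
\end{theorem}

\begin{proof}
By Lemma \ref{L:Hmin}, $H>0$ for all time. Since $\tilde A>3C_1g$ on $\Sigma_0$, we can choose $\epsilon>0$ so that
\[
Q=\tilde A-(\epsilon H+3C_1)g
\]
is positive definite at $t=0$. The inequality $Q\geq0$ implies \eqref{E:pinching}, so it is enough to show that $Q$ stays positive definite. If not, there is a first time $t_0>0$ at which $Q$ has a unit null vector $v$ at some point $x_0$. Note that \eqref{E:pinching} holds at time $t_0$; in particular $|A|>1$ there.

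Suppose that $x_0$ is an interior point, and extend $v$ as in the proof of Lemma \ref{L:P}(i). The function $Q(v,v)$ is non-negative for $t\leq t_0$ and vanishes at $(x_0,t_0)$, so $(\partial_t-\Delta)Q(v,v)\leq0$ there. But \eqref{E:evolution}, \eqref{E:pinching} and Lemma \ref{L:P}(i) give
\[
(\partial_t-\Delta)Q(v,v)\geq|A|^2\big(A(v,v)-\epsilon H\big)-C_1(1+|A|^2)\geq C_1(|A|^2-1)>0 .
\]

Suppose that $x_0\in\partial\Sigma$. The least eigenvalue of $\tilde A$ at $x_0$ is $\lambda=\epsilon H+3C_1\geq1$, and we may take $v$ to be the eigenvector given by Lemma \ref{L:key}. Extend it by parallel transport along the geodesic normal to $\partial\Sigma$. The function $Q(v,v)$ has a minimum at $x_0$, so $(\nabla_NQ)(v,v)\leq0$. But \eqref{E:first} gives
\[
(\nabla_NQ)(v,v)>\lambda-\epsilon h^S_{\nu\nu}H\geq\lambda-\epsilon H>0 .
\]
Both cases are impossible.
\end{proof}

For the rest of the paper we assume \eqref{A:convex}. Then \eqref{E:pinching} holds, and in particular $|A|\leq H$.

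\section{Comparison estimate for the mean curvature}
\label{S:comparison}

The aim of this section is the following estimate, which takes the place of a gradient bound for $H$. Write $\overline H(t)=\max_{\Sigma\times[0,t]}H$.

\begin{theorem}
\label{T:comparison}
There is $c>0$, depending on the flow, such that $H(x,t)\geq c\,\overline H(t)$ on $\Sigma\times[0,T)$.
\end{theorem}

We begin with Hamilton's theorem \cite{Hamilton94}. The proof uses Sacksteder's theorem \cite{Sacksteder}: for $n\geq2$, a smooth complete connected immersed hypersurface of $\R^{n+1}$ with $A>0$ is embedded as the boundary of a closed convex set.

\begin{lemma}[Hamilton]
\label{L:Hamilton}
Let $n\geq2$. A complete connected immersed hypersurface $M\subset\R^{n+1}$ without boundary which satisfies $A\geq\epsilon Hg>0$ is compact.
\end{lemma}

\begin{proof}
Write $M=\partial\Omega$ with $\Omega$ convex. By convexity, $|M\cap B_R|\leq|\partial B_R|$ for every ball $B_R$. Since $A>0$, the Gauss map is injective, and so
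\[
\epsilon^n\int_MH^n\leq\int_M\det A\leq|\mathbb S^n| .
\]
Suppose that $M$ is not compact. Then $\Omega$ contains a ray, with unit direction $-e$ say, and $\langle\nu,e\rangle\geq0$ on $M$. This function is not identically zero, because the Gauss map is open.

The cofactor tensor $G=(\det A)A^{-1}$ has eigenvalues at most $H^{n-1}$, and it is divergence free by the Codazzi equation. (For $n=2$ it is $Hg-A$.) The tangential part $e^\top$ of $e$ satisfies $\nabla e^\top=-\langle\nu,e\rangle A$. Hence
\[
\dv(Ge^\top)=-n\langle\nu,e\rangle\det A .
\]
Let $\eta\geq0$ be a cutoff function with $\eta=1$ on $B_R$, $\eta=0$ outside $B_{2R}$ and $|\bn\eta|\leq2/R$. Integration by parts and H\"older's inequality give
\[
n\int_M\eta\,\langle\nu,e\rangle\det A=\int_M\langle\nabla\eta,Ge^\top\rangle\leq\frac2R\,|M\cap B_{2R}|^{\frac1n}\Big(\int_{M\setminus B_R}H^n\Big)^{\frac{n-1}{n}} .
\]
As $R\to\infty$ the right side tends to zero, while the left side stays above a positive constant. This is a contradiction.
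\end{proof}

\begin{lemma}
\label{L:compact}
Every limit $\Sigma^\infty$ in Lemma \ref{L:limit} is compact with non-empty boundary, and the maps $\varphi_j$ are onto $\Sigma$ for large $j$. At $s=0$ its double is a closed embedded hypersurface with $A>0$.
\end{lemma}

\begin{proof}
Let $M_s$ be the doubled flow if $\Sigma^\infty$ has a boundary, and let $M_s=\Sigma^\infty_s$ otherwise. This is a complete connected flow without boundary. It has $H\geq0$ and $A\geq\epsilon Hg$ by \eqref{E:pinching}, and $H(x_\infty,0)=1$. By \eqref{E:evolution} and the strong maximum principle, $H>0$ on $M_0$. So $M_0$ is embedded, and it is compact by Lemma \ref{L:Hamilton}. Therefore $\Sigma^\infty$ is compact, and for large $j$ the set $\varphi_j(\Sigma^\infty)$ is both open and closed in $\Sigma$. As $\Sigma$ is connected, $\varphi_j$ is onto. In particular $\partial\Sigma^\infty\neq\emptyset$.
\end{proof}

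\begin{proof}[Proof of Theorem \ref{T:comparison}]
Otherwise $H(y_j,\tau_j)/\overline H(\tau_j)\to0$ along some sequence. Since $H\geq H_{\min}(0)>0$, this forces $\overline H(\tau_j)\to\infty$. Choose $(x_j,t_j)$ with $t_j\leq\tau_j$ and $H(x_j,t_j)=\overline H(\tau_j)$. This sequence is admissible. By Lemma \ref{L:compact}, along a subsequence,
\[
H_{\min}(t_j)/\overline H(\tau_j)\longrightarrow\min_{\Sigma^\infty_0}H>0 .
\]
But $H(y_j,\tau_j)\geq H_{\min}(t_j)$ by Lemma \ref{L:Hmin}, which is a contradiction.
\end{proof}

Since $T<\infty$ and $|A|\leq H$, Stahl's theorem gives $\overline H(t)\to\infty$ as $t\to T$. By Theorem \ref{T:comparison}, $H\to\infty$ uniformly, and \emph{every} sequence $(x_j,t_j)$ with $t_j\to T$ is admissible.

\section{Convergence to a round half-point}
\label{S:round}

In this last section we identify the limits and deduce the main theorem.

\begin{proposition}
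\label{P:round}
For every limit in Lemma \ref{L:limit}, $\Sigma^\infty_0$ is a round hemisphere of radius $n$.
\end{proposition}

\begin{proof}
Let $W=A/H$ and $f=|W|^2$. Then $\frac1n\leq f\leq1$, and $f=\frac1n$ exactly at umbilic points. By \eqref{E:evolution}, any mean curvature flow with $H>0$ satisfies $(\nabla_t-\Delta)W=\frac2H\nabla_{\nabla H}W$, and hence
\begin{equation}
\label{E:f}
(\partial_t-\Delta)f=\frac2H\langle\nabla H,\nabla f\rangle-2|\nabla W|^2 .
\end{equation}
Put $\mu=\limsup_{t\to T}\max_{\Sigma_t}f$, and choose $(x_j,t_j)$ with $t_j\to T$ and $f(x_j,t_j)\to\mu$. This sequence is admissible. Let $M_s$ be the double of a limit. By Lemma \ref{L:compact} it is closed, and $A>0$ for $s$ near $0$. For such $s$ we have $f\leq\mu$ on $M_s$, with equality at $(x_\infty,0)$. The strong maximum principle and \eqref{E:f} give $f\equiv\mu$, and then $\nabla W=0$.

Let $\kappa_i>0$ be the principal curvatures of $M_0$. Since $W$ is parallel, the Ricci identity and the Gauss equation give $\kappa_i\kappa_k(\kappa_i-\kappa_k)=0$ for all $i,k$. So $M_0$ is umbilic and $\mu=\frac1n$.

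It follows that $f\to\frac1n$ uniformly on $\Sigma_t$ as $t\to T$. For an arbitrary limit, the double $M_0$ is therefore closed and umbilic with $H(x_\infty,0)=1$. So it is a sphere of radius $n$, and $\Sigma^\infty_0$ is one of the two halves exchanged by the reflection.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Existence and uniqueness are Stahl's theorem, $T<\infty$ by Lemma \ref{L:Hmin}, and convexity is preserved by Theorem \ref{T:pinching}.

Proposition \ref{P:round} applies along a subsequence of any sequence $(x_j,t_j)$ with $t_j\to T$. Consequently the diameter of $\Sigma_t$ tends to zero, and the scale-invariant quantity
\[
\partial_t(H^{-2})=-2H^{-3}(\Delta H+|A|^2H)
\]
tends uniformly to its value $-2/n$ on a sphere. Since $H^{-2}\to0$, integrating from $t$ to $T$ gives $H^2(T-t)\to n/2$ uniformly. The speed is thus integrable in time, and $F(\cdot,t)$ converges uniformly. The limit is a single point $p$, which lies on $S$ because $F(\partial\Sigma,t)\subset S$. Moreover,
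\[
|F(x,t)-p|\leq\int_t^TH(x,\tau)\,d\tau=(1+o(1))\sqrt{2n(T-t)} .
\]

Let $\hat\Sigma_t=(\Sigma_t-p)/\sqrt{2n(T-t)}$. By these estimates and Proposition \ref{P:round}, any sequence $t_j\to T$ has a subsequence along which $\hat\Sigma_{t_j}$ converges smoothly to a unit hemisphere contained in the closed unit ball. Its equator contains two points at distance $2$, so its center is the origin. Its boundary lies on $T_pS$ and its outward conormal is $\nu_S(p)$. It is therefore the hemisphere in the statement, whichever sequence was chosen, and the whole family $\hat\Sigma_t$ converges to it.

Finally, for $s<0$ we have $r^{-1}(\Sigma_{T+r^2s}-p)=\sqrt{-2ns}\,\hat\Sigma_{T+r^2s}$. As $r\to0$, these flows converge to the shrinking hemisphere of radius $\sqrt{-2ns}$.
\end{proof}

\end{document}
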